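\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\x{\times}
\def\ox{\otimes}
\def\a{\alpha}
\def\la{\lambda}
\def\ga{\gamma}
\def\om{\omega}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\mfg{\mathfrak{g}}
\def\mfs{\mathfrak{s}}
\def\mfu{\mathfrak{u}}
\def\oK{\overline{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:minimal}}
\newtheorem*{thmB}{Theorem \ref{thm:elliptic}}
\newtheorem*{thmC}{Theorem \ref{thm:gap}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
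\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Curves of Small Degree on the Moduli of $G$-Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimal rational curves on the moduli space of semistable $G$-bundles over a curve of genus $g\ge 3$, for every simple group $G$ and every topological type. A rational curve through a general point has anticanonical degree at least twice the dual Coxeter number. Outside type $A_1$ in genus $3$, equality holds exactly for Hecke curves. This extends to all groups Sun's answer to a question of Hwang. We also prove Sun's conjecture that for $g\ge5$ an elliptic curve through a general point of the moduli space of rank $r\ge3$ bundles with fixed determinant has degree at least $6r$. Both results rest on a gap theorem: below a bound linear in $g$, every curve of given genus through a very general point comes from a product of affine Grassmannians.
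\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a smooth projective complex curve $C$ of genus $g\ge2$ and a simple algebraic group $G$ with dual Coxeter number $h$. Let $M$ be a component of the moduli space of semistable $G$-bundles on $C$. Our subject is the curves of small anticanonical degree that pass through a general point $[E]$ of $M$.

The loop group supplies such curves. Choose a point $x\in C$, a coordinate $z$ at $x$, and an element $X$ of the minimal nilpotent orbit. Regluing $E$ around $x$ by $\exp(tX/z)$ gives a family of bundles that extends to $t=\infty$. When all its members are semistable it defines a rational curve of degree $2h$ in $M$, called a {\it Hecke curve}. We ask whether any other curve through $[E]$ can compete with these.

\subsection{Minimal rational curves}
For vector bundles, Hecke curves go back to Narasimhan and Ramanan \cite{NR}. Hwang \cite{Hw1} showed that they have minimal degree in rank two, and Hwang and Ramanan \cite{HR} related their tangent directions to the Hitchin discriminant. In \cite[Question 1]{Hw2} Hwang asked for all rational curves of minimal degree through a general point. Sun \cite{Sun1} answered this for the space $SU_C(r,\Lambda)$ of bundles of rank $r$ and determinant $\Lambda$; see also \cite{MS}, and \cite{MuT} for curves of higher degree. Choe, Chung and Lee \cite{CCL} treated symplectic and orthogonal bundles, and their curves are studied further in \cite{CHH}.

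For arbitrary $G$, Hecke curves appear in the work of Biswas, G\'omez and Hoffmann \cite{BGH} and of Wang and Wen \cite{WW}. The classifications above rely on the standard representation of a classical group, and we know of none for an exceptional group. We prove:

\begin{thmA}
Let $g\ge3$ and let $[E]\in M$ be very general.
\begin{itemize}
\item[(a)] Every rational curve through $[E]$ has degree at least $2h$.
\end{itemize}
Assume also that $g\ge4$ if $G$ has type $A_1$.
\begin{itemize}
\item[(b)] The rational curves of degree $2h$ through $[E]$ are exactly the Hecke curves.
\item[(c)] They lie in the smooth locus of $M$. As pointed curves they are in bijection with the pairs $(x,[X])$, where $x\in C$ and $[X]\in\P(\ad E_x)$ is in the projectivized minimal nilpotent orbit.
\end{itemize}
\end{thmA}

The group need not be simply connected, and the competing curves may meet the singular locus of $M$. The restrictions on the genus cannot be dropped; see remark \ref{rmk:sharp}.

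\subsection{Elliptic curves}
In \cite{Sun2} Sun constructed elliptic curves of degree $6r$ through a general point of $SU_C(r,\Lambda)$. He proved that none has smaller degree when $r=2$, $\deg\Lambda=1$ and $g>4$, and conjectured the bound $6r$ in higher rank. Liu \cite{Liu2} proved it for $r=3$, $\deg\Lambda=1$ and a general curve of genus $g>12$. We prove it in every higher rank and for every curve.

\begin{thmB}
Let $g\ge5$ and $r\ge3$. Every curve of geometric genus one through a very general point of $SU_C(r,\Lambda)$ has degree at least $6r$.
\end{thmB}

Sun's conjecture has another part, about elliptic curves through arbitrary points, which we do not consider. Both theorems concern curves of bounded degree, so they also hold at a general point; see remark \ref{rmk:general}.

\subsection{A gap in the degrees}
Call a map from a curve to $M$ {\it of Hecke type} if it is a family of semistable modifications of one bundle at finitely many fixed points of $C$ (definition \ref{d:hecke}). Its degree is then a multiple of $2h$. Set
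\[
m=\begin{cases}2\ell&\text{if $G$ has type $B_\ell$,}\\ 2h-2&\text{otherwise.}\end{cases}
\]
Then $m=h=2$ in type $A_1$, and $h<m\le 2h-2$ in all other types.

\begin{thmC}
Let $B$ be a smooth projective curve of genus $e$ and $f\colon B\to M$ a nonconstant map with $f(b)$ very general for some $b\in B$. Suppose $f$ is not of Hecke type.
\begin{itemize}
\item[(a)] If $e=0$ then $\deg f\ge (g-1)m$.
\item[(b)] If $f$ lifts to a family of semistable $G_{ad}$-bundles over $B$ then $\deg f\ge (g-1)m-2e$.
\item[(c)] In all cases $\deg f\ge \frac12(g-1)m+1-2e$.
\end{itemize}
\end{thmC}

As in Sun's work, we view $f$ as a bundle on $C\x B$ and restrict it to the fibers over $C$. The main step compares two counts of the Higgs fields on $E$ that extend along $B$. There are many if the degree is small, because the curve moves. There are few unless the bundle is trivial on a general fiber over $C$, because $E$ has no nonzero nilpotent Higgs field.

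For general $G$ the bundle exists only after $B$ is given stacky points. Each of these contributes about $(g-1)m/2$ or more to the degree, so the delicate case is that of a single stacky point. On a rational curve we then show that either the splitting type is large, or it lies in the Weyl alcove, off the affine wall, and the stacky point can be removed.

\subsection{Summary}
Section \ref{s:hecke} fixes notation and describes the maps of Hecke type. Section \ref{s:gap} proves the gap theorem. Sections \ref{s:minimal} and \ref{s:elliptic} apply it to rational and to elliptic curves. An index of notation precedes the references.

\section{Hecke Modifications}\label{s:hecke}
This section collects the facts about $M$ and about the affine Grassmannian that we need.

\subsection{Preliminaries on $G$-Bundles}
\subsubsection{Definitions}
Write $\mfg$ for the Lie algebra of $G$, $\theta$ for the highest root, $G_{ad}$ for the adjoint group, $\om$ for the canonical bundle of $C$ and $K$ for its function field. A $G$-bundle $E$ is semistable if and only if $\ad E$ is, and $M$ is projective of dimension $n=(g-1)\dim G$ \cite{Ram}. It is the good moduli space of the stack of semistable bundles of the given type \cite{AHH}. We also allow $M=SU_C(r,\Lambda)$, with $G=SL_r$.

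The line bundle $\det R\Gamma(\ad E)^{-1}$ descends to $M$, since it is the pullback of the theta bundle of $SU_C(\dim G,\cO)$. The {\it degree} of a curve in $M$ is its degree for this bundle. Let $M^{reg}$ be the locus of stable bundles whose $G_{ad}$-bundle has no nontrivial automorphism. It is dense, open and smooth \cite{Fa,BH}, with tangent space $H^1(\ad E)$. So our degree is the anticanonical degree. For $G$ adjoint, $M^{reg}$ is an open substack of the stack of bundles.

A bundle is {\it very stable} if $H^0(\ad E\ox\om)$ has no nonzero nilpotent element. Such bundles form a dense open subset of $M^{reg}$, because the nilpotent cone is Lagrangian \cite{Lau,Fa,Gi}. Let $\mfu\subset\ad E$ be the bundle of nilradicals of a parabolic reduction of a very stable bundle. Then $H^0(\mfu\ox\om)=0$, and Riemann--Roch gives
\begin{equation}\label{eq:segre}
\deg\mfu\le-(g-1)\rk\mfu .
\end{equation}

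Choose a countable algebraically closed field $k_0\subset\C$ over which $C$ (and $\Lambda$) is defined. A point of $M$ is {\it very general} if it lies in no proper closed subset defined over $k_0$. Such a point is in $M^{reg}$ and is very stable.

\subsubsection{Centralizers}
If $\beta$ is a long root then $\sum_\a\langle\a,\beta^\vee\rangle^2=4h$. So there are $2h-4$ roots $\a$ with $\langle\a,\beta^\vee\rangle=1$. They form $h-2$ pairs $\{\a,\beta-\a\}$, and they are positive when $\beta=\theta$.

\begin{lemma}\label{l:m}
The centralizer of a semisimple element $\ga\ne1$ of $G_{ad}$ has codimension $d_\ga\ge m$.
\end{lemma}
\begin{proof}
View $\ga$ as a nontrivial character of the root lattice. Then $d_\ga$ is the number of roots on which it is nontrivial. If it is nontrivial on a long root $\beta$, it is nontrivial on a member of each of the $h-2$ pairs. Counting negatives gives $d_\ga\ge2h-2$.

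Otherwise $\ga$ is a character of the root lattice modulo the span of the long roots. In type $B_\ell$ this gives $d_\ga=2\ell$. In type $C_\ell$ it gives $d_\ga=4j(\ell-j)\ge2\ell=2h-2$ for some $0<j<\ell$. In types $F_4$ and $G_2$ it gives $16$ and $6$, which are the values of $2h-2$.
\end{proof}

\subsection{Curves in the Affine Grassmannian}
Let $\Gr$ be the neutral component of $G((z))/G[[z]]$. It depends only on $\mfg$. We use the following facts from \cite{Kumar,KNR}.

The space $\Gr$ embeds in $\P(L_0)$ as the orbit of the highest weight line $[v]$ in the basic representation $L_0$. The embedding is equivariant for $G$ and for loop rotation, whose weights on $L_0$ we call energies. The energy one subspace is $\mfg z^{-1}v\cong\mfg$. The fixed locus of loop rotation in $\Gr$ is the union of the $G$-orbits of the points $z^\la$, with $\la$ in the coroot lattice. These are the torus fixed points. The point $z^\la$ has weight $\la$, up to sign, and energy $(\la,\la)/2$, where $(\theta^\vee,\theta^\vee)=2$.

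For a bundle $E$ and $x\in C$, let $\Gr_{E,x}\cong\Gr$ be the neutral component of the space of modifications of $E$ at $x$. The bundle $\det R\Gamma(\ad)^{-1}$ pulls back to $\cO(2h)$ on $\Gr_{E,x}$.

\begin{lemma}\label{l:lines}
The lines in $\Gr$ through $[v]$ are those spanned by $v$ and $Xz^{-1}v$, with $X$ in the minimal nilpotent orbit. Their other points lie in the $G[[z]]$-orbit of $z^{\theta^\vee}$.
\end{lemma}
\begin{proof}
For a root vector $X=X_\theta$, the line is the orbit of $[v]$ under the $SL_2$ of the affine simple root. This gives the existence and the last assertion.

Conversely, a line through $[v]$ is determined by its tangent vector. So it is spanned by $v$ and $w=\sum_{j=1}^{i}X_jz^{-j}v$, with $X_i\neq0$. Limits of lines in a Schubert variety are lines in it. Take a limit under loop rotation and then under $G$. We find that the line spanned by $v$ and $X_\theta z^{-i}v$ lies in $\Gr$. The second vector gives a torus fixed point of weight $\theta$ and energy $i$, so $i=1$. Then $[w]$ is a point of $\Gr$ of energy one, hence is conjugate under $G$ to $[X_\theta z^{-1}v]$.
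\end{proof}

\begin{definition}\label{d:hecke}
Let $f\colon B\to M$ be a nonconstant map from a smooth projective curve, with $f(b)=[E]$ stable. It is {\it of Hecke type} if it is induced by a map
\[
u\colon B\to\Gr_{E,x_1}\x\dotsb\x\Gr_{E,x_j}
\]
that sends $b$ to the base point and whose values are all semistable. Here $x_1,\dotsc,x_j$ are distinct points of $C$. It is a {\it Hecke curve} if $j=1$ and $u$ is an isomorphism onto a line.
\end{definition}

\begin{lemma}\label{l:heckedeg}
A map $f$ of Hecke type has degree $2hi$ for an integer $i\ge1$, and $i=1$ exactly when it is a Hecke curve. If $f$ is birational onto its image and $B$ is not rational then $i\ge3$.
\end{lemma}
\begin{proof}
The integer $i$ is the degree of $u$ in the Segre embedding. If $i=1$ then $u$ is constant in all factors but one, and is an isomorphism onto a line in that one. If $f$ is birational onto its image then so is $u$, and integral projective curves of degree at most two are rational.
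\end{proof}

\begin{rmk}\label{rmk:adjoint}
The map from $M$ to the moduli space for $G_{ad}$ preserves degrees and very general points, and is \'etale on $M^{reg}$. Suppose $f(b)\in M^{reg}$ and the composite of $f$ with this map is of Hecke type. The two groups have the same $\Gr$, so $u$ induces a map $f'\colon B\to M$. The maps $f$ and $f'$ lift the same map and agree at $b$, hence are equal. Thus $f$ is of Hecke type, and it suffices to prove theorem \ref{thm:gap} for adjoint groups.
\end{rmk}

\section{Curves through a Very General Bundle}\label{s:gap}
The goal of this section is the following theorem.

\begin{thm}\label{thm:gap}
Let $B$ be a smooth projective curve of genus $e$ and $f\colon B\to M$ a nonconstant map with $f(b)$ very general for some $b\in B$. Suppose $f$ is not of Hecke type.
\begin{itemize}
\item[(a)] If $e=0$ then $\deg f\ge (g-1)m$.
\item[(b)] If $f$ lifts to a family of semistable $G_{ad}$-bundles over $B$ then $\deg f\ge (g-1)m-2e$.
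\item[(c)] In all cases $\deg f\ge \frac12(g-1)m+1-2e$.
\end{itemize}
\end{thm}

The proof is assembled in section \ref{ss:proof}. Throughout the section $G$ is adjoint, $f\colon B\to M$ is nonconstant, $f(b)=[E]$ is very general, and $d=\deg f$.

\subsection{Stacky Lifts}
A {\it lift} of $f$ consists of a root stack $\pi\colon\cB\to B$ along finitely many points other than $b$, and a $G$-bundle $\cE$ on $S=C\x\cB$ that has semistable fibers over $\cB$ and induces $f$.

Lifts exist. Over $f^{-1}(M^{reg})$ there is a unique bundle. The valuative criterion of \cite{BIS} says that a generic lift of a map from a complex curve to a good moduli space extends over a root stack. One can also argue as follows. By \cite{ER}, a proper Deligne--Mumford stack maps to the stack of semistable bundles, isomorphically over the stable locus. A rational map from $B$ to such a stack extends over a root stack \cite{BV}.

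Let $p\colon S\to\cB$ and $q\colon S\to C$ be the projections and put $A=\ad\cE$. Write $\cE_{\oK}$ for the restriction of $\cE$ to the geometric generic fiber of $q$.

\begin{lemma}\label{l:trivial}
If $\cB=B$ and $\cE_{\oK}$ is trivial then $f$ is of Hecke type.
\end{lemma}
\begin{proof}
Over a dense open subset $C^0\subset C$, the map $q^*q_*A\to A$ and the restriction $q_*A\to\ad E$ to $b$ are isomorphisms of Lie algebra bundles. So $A\cong q^*\ad E$ on $C^0\x B$, by an isomorphism that is the identity along $b$. Since $G$ is the identity component of $\Aut(\mfg)$, it comes from an isomorphism $\cE\cong q^*E$. This presents $\cE$ as a family of modifications of $E$ at the points of $C-C^0$.
\end{proof}

At a stacky point $y$ of order $N$, the group $\mu_N$ acts on the bundle $\cE_y$ over $C$. A generator acts in every fiber by a conjugate of one element $\ga_y\in G$. The next lemma is a case of the correspondence between equivariant and parahoric bundles \cite{BS}; we need it in a family and so give the proof.

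\begin{lemma}\label{l:remove}
Let $\nu$ be a co-character with $|\a(\nu)|<N$ for all roots $\a$, and let $L$ be its centralizer. Suppose $\cE_y$ has a reduction to $L$ on which $\zeta\in\mu_N$ acts by $\nu(\zeta)^{-1}$. Then $f$ has a lift that agrees with $\cE$ away from $y$ and is not stacky at $y$.
\end{lemma}
\begin{proof}
Let $t$ be a coordinate on $B$ at $y$ and $w^N=t$ the root. Work \'etale locally on $C\x B$ near $C\x y$, with ring of functions $\cO$. Consider frames $\epsilon$ of $\cE$ over $\cO[w]$ that satisfy $\zeta^*\epsilon=\epsilon\,\nu(\zeta)^{-1}$ and lie in the reduction at $w=0$. They exist locally, because $G$ is smooth and $\mu_N$ is linearly reductive. Each $\epsilon\,\nu(w)$ is invariant, so it is a frame over $\cO[t^{-1}]$. We extend $\cE$ across $t=0$ by declaring these frames regular.

Two choices of $\epsilon$ differ by some $u\in G(\cO[w])$ with
\[
u(0)\in L,\qquad u(\zeta w)=\nu(\zeta)u(w)\nu(\zeta)^{-1}.
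\]
Let $P=LU$ be the parabolic subgroup of $\nu$ and factor $u$ in the open cell $U^-LU$. The middle factor is invariant. The coordinate of a root $\a$ lies in $w^{\a(\nu)}\cO$ if $\a(\nu)>0$, and in $w^{N+\a(\nu)}\cO$ if $\a(\nu)<0$. Hence $\nu(w)^{-1}u\,\nu(w)$ lies in $G(\cO)$. At $t=0$ it lies in $P$, with image $u(0)$ in $L$.

So the extensions glue, and the new fiber at $y$ has a reduction to $P$ whose $L$-bundle is the given one. Its adjoint bundle is an iterated extension of direct summands of $\ad\cE_y$. These are semistable of degree zero, so the new fiber is semistable.
\end{proof}

Call a lift {\it minimal} if it has as few stacky points as possible. The case $\nu=0$ of the lemma shows that every $\ga_y$ is nontrivial for a minimal lift.

\subsection{The Normal Sheaf}
Fix a lift and set $\cT=R^1p_*A$. The general fiber of $\cE$ is stable, so $p_*A=0$. Thus $\cT$ has rank $n$ and degree $d$; it may have torsion. By duality $\cT^\vee=p_*(A\ox\om)$. The Kodaira--Spencer map $T_\cB\to\cT$ is injective because $f$ is nonconstant. Let $\cN$ be its cokernel.

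\begin{lemma}\label{l:generated}
The sheaf $\cN$ is generically generated by global sections.
\end{lemma}
\begin{proof}
The triple $(\cB,b,\cE)$ is defined over a finitely generated extension of $k_0$. Spread it out to a family over a smooth $k_0$-variety $U$, so that our triple is the fiber at a point $u\in U(\C)$ over the generic point. Evaluation at the marked point gives a map $U\to M$. It is dominant because $[E]$ is very general, so it is smooth at $u$.

The tangent bundle of the total family of curves, restricted to $\cB$, is an extension of $T_uU\ox\cO$ by $T_\cB$. Its Kodaira--Spencer map to $\cT$ therefore induces $T_uU\ox\cO\to\cN$, and this is surjective at $b$.
\end{proof}

\begin{lemma}\label{l:age}
We have
\begin{equation}\label{eq:age}
\deg\pi_*\cT=d-\frac{g-1}{2}\sum_y d_{\ga_y}.
\end{equation}
If the lift is minimal and has $k$ stacky points then
\begin{equation}\label{eq:k}
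d\ge k\Bigl(\frac{(g-1)m}{2}-1\Bigr)+2-2e .
\end{equation}
\end{lemma}
\begin{proof}
By Riemann--Roch on $\cB$ \cite[7.2.1]{AGV}, the difference $\deg\cT-\deg\pi_*\cT$ is the sum of the ages of the derived fibers of $\cT$ at the stacky points. Here the character $\zeta^j$, $0\le j<N$, has age $j/N$.

The eigenbundles of $A_y$ have degree zero because $A_y$ is semistable. So the virtual representation $H^1(A_y)-H^0(A_y)$ of $\mu_N$ is $g-1$ times $\mfg$. Since $\mfg$ is self-dual, its age is $d_{\ga_y}/2$. This proves \eqref{eq:age}.

The functor $\pi_*$ is exact and $\deg\pi_*T_\cB=2-2e-k$. Lemma \ref{l:generated} gives $\deg\pi_*\cN\ge0$. Now \eqref{eq:k} follows from \eqref{eq:age} and lemma \ref{l:m}.
\end{proof}

\subsection{Higgs Fields along the Curve}\label{ss:higgs}
In this subsection $\cB=B$. Put
\[
W=H^0(B,\cN^\vee)\subset H^0(S,A\ox\om).
\]

\begin{lemma}\label{l:many}
Restriction to $b$ embeds $W$ in $H^0(C,\ad E\ox\om)$, and
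\begin{equation}\label{eq:many}
d\ge n+1-2e-\dim W .
\end{equation}
\end{lemma}
\begin{proof}
The pairing of $\phi\in W$ with a section of $\cN$ is a constant. If $\phi$ vanishes along $b$ then all these constants vanish, and $\phi=0$ by lemma \ref{l:generated}.

The sheaf $\cN$ has rank $n-1$ and degree $d+2e-2$. A choice of $n-1$ generically independent sections embeds $\cN^\vee$ in $\cO^{n-1}$ with colength at most $d+2e-2$. Hence $\dim W\ge n-1-(d+2e-2)$.
\end{proof}

Let $H$ be the identity component of the automorphism group of $\cE$ on the generic fiber $B_K$. It is a linear algebraic group over $K$ with Lie algebra $H^0(B_K,A)$. Let $R$ be a Levi subgroup of $H_{\oK}$ and set
\[
c=\dim G-\dim R,\qquad s=\dim Z(R).
\]

\begin{prop}\label{p:few}
Suppose $\cE_{\oK}$ is not trivial.
\begin{itemize}
\item[(a)] $R$ embeds in the centralizer of a semisimple element $\ga\ne1$ of $G$, and $\cE_{\oK}$ reduces to the centralizer $Z_G(R)$. We have $c\ge m$, and $c\ge m+2(s-1)$ if $s\ge1$.
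\item[(b)] $\dim W\le (g-1)\dim R+s$.
\item[(c)] $d\ge (g-1)c-s+1-2e$.
\end{itemize}
\end{prop}
\begin{proof}
For (a) we work over $\oK$. Homomorphisms from a reductive group to $G$ are rigid up to conjugacy. So the actions of $R$ on the fibers of $\cE_{\oK}$ are all conjugate to a single homomorphism $R\to G$, which must be injective. The frames in which $R$ acts by this homomorphism form a reduction to $Z_G(R)$. The group $Z_G(R)$ is reductive, and it is nontrivial because the bundle is. It therefore contains a semisimple $\ga\ne1$, and $c\ge m$ by lemma \ref{l:m}.

If $s\ge1$ then $R$ lies in a Levi subgroup of $G$ whose center has dimension at least $s$. This can be enlarged to a maximal proper Levi subgroup in at least $s-1$ steps, each adding at least two dimensions. A proper Levi subgroup has codimension at least $m$ by lemma \ref{l:m}. This proves (a).

For (b) we build a Hitchin map for $H$. Choose a maximal $K$-torus of $H$ and a finite Galois extension $K'/K$ that splits it. Let $\Gamma$ be the Galois group, $\sigma\colon C'\to C$ the corresponding cover, and $\mfs$ the complexified co-character lattice of the torus. Let $I\subset\C[\mfs]$ be the ring of invariants of the Weyl group of $R$. By Chevalley's theorem, $K'\ox I$ is the ring of invariant polynomials on the Lie algebra of the reductive quotient of $H_{K'}$, and $\Gamma$ acts on it diagonally. Choose a $\Gamma$-stable graded space $\bigoplus_jQ_j$ of free generators of $I$. Then
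\begin{equation}\label{eq:exponents}
\sum_j(2j-1)\dim Q_j=\dim R,\qquad \dim Q_1=s .
\end{equation}

An element $\phi\in W$ lies in $\Lie(H)\ox_K\om_K$. Evaluating $Q_j$ on it gives a $\Gamma$-equivariant map from $Q_j$ to the rational sections of $\sigma^*\om^j$. We claim that these sections are regular. Trivialize $\om$ near a point of $C$. The semisimple part of $\phi$ is conjugate to some $\tau\in\mfs\ox\oK$. The eigenvalues of $\phi$ on $\ad E$ are the values at $\tau$ of the weights of $\mfg$, and they are integral over the local ring of the point. These weights span $\mfs^*$, because $R$ acts faithfully on $\mfg$. So every element of $\C[\mfs]$ has an integral value at $\tau$, which proves the claim.

We obtain a map with homogeneous polynomial components
\[
W\longrightarrow\bigoplus_jH^0(C,\om^j\ox F_j),\qquad F_j=(\sigma_*\cO_{C'}\ox Q_j^*)^\Gamma .
\]
If $\phi$ maps to zero then it is nilpotent in $\Lie(H)$, so its restriction to $b$ is a nilpotent Higgs field on $E$. Then $\phi=0$, by very stability and lemma \ref{l:many}. Hence $\dim W$ is at most the dimension of the target.

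The bundle $F_j$ has rank $\dim Q_j$, and $\sigma^*F_j$ embeds in a trivial bundle. So the Harder--Narasimhan slopes of $\om^j\ox F_j$ are at most $j(2g-2)$. A semistable bundle of slope at most $2g-2$ has at most $g$ times its rank independent sections, by Clifford's theorem \cite[2.1]{BGN}. One of larger slope has no $H^1$. As $g\le3(g-1)$, we get
\[
h^0(\om\ox F_1)\le g\dim Q_1,\qquad h^0(\om^j\ox F_j)\le(2j-1)(g-1)\dim Q_j\quad(j\ge2).
\]
With \eqref{eq:exponents} this gives (b). Part (c) follows from (b) and \eqref{eq:many}.
\end{proof}

\subsection{Rational Curves with One Stacky Point}
\begin{prop}\label{p:one}
If $B=\P^1$ and a minimal lift has exactly one stacky point then $d\ge(g-1)(2h-2)$.
\end{prop}
\begin{proof}
Let $y$ be the stacky point and $N$ its order. The Picard group of $\cB$ is generated by a line bundle $\cO(1/N)$ of degree $1/N$. By the orbifold version of Grothendieck's theorem \cite{MT}, the bundle $\cE_{\oK}$ is induced from $\cO(1/N)$ by a dominant co-character $\nu=N\la$. Thus $A_{\oK}$ is the sum of a trivial bundle and the line bundles $\cO(\a(\la))$, and $\ga_y$ is conjugate to $\nu(\zeta)$ for a generator $\zeta$ of $\mu_N$.

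We claim that $\theta(\la)\ge1$. Suppose not, so that $|\a(\nu)|<N$ for all roots. Let $P=LU$ be the parabolic subgroup of $\nu$ and $Z$ the centralizer of $\nu(\zeta)$. Then $L$ is the identity component of $Z$, and $Z\cap P=L$. The frames of $\cE_y$ in which $\ga_y$ equals $\nu(\zeta)$ form a $Z$-torsor $Y$ on $C$, and $Y/L\to C$ is finite \'etale.

The splitting of $\cE_{\oK}$ gives a $\oK$-point of $Y/L$. Since $Z\cap P=L$, this point is determined by the corresponding parabolic subalgebra. That subalgebra is the fiber at $y$ of the part of nonnegative slope in the Harder--Narasimhan filtration of $A_{\oK}$, so it is defined over $K$. Hence $Y/L$ has a section over $C$. Lemma \ref{l:remove}, applied to $\pm\nu$, now contradicts minimality. This proves the claim.

We have $\pi_*T_\cB=\cO(1)$. By lemma \ref{l:generated}, the sheaf $\pi_*\cT$ on $\P^1$ is then generically generated. This gives
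\[
h^0(\cT(-b))=\deg\pi_*\cT,\qquad H^0(\cT^\vee(-b))=0 .
\]
Consider the vector bundle $F=q_*(A(-b))$ on $C$. It has rank $\sum_{\a>0}\lfloor\a(\la)\rfloor$. Since $H^0(F\ox\om)=H^0(\cT^\vee(-b))=0$, we have $\deg F\le-(g-1)\rk F$ and so $h^1(F)\ge2(g-1)\rk F$. The Leray sequences for $q$ and $p$ give
\[
H^1(C,F)\subset H^1(S,A(-b))=H^0(\cT(-b)).
\]
Combining this with \eqref{eq:age} we find
\[
d\ \ge\ (g-1)\Bigl(\frac{d_{\ga_y}}{2}+2\rk F\Bigr)\ =\ (g-1)\sum_{\a>0}\bigl(\lfloor\a(\la)\rfloor+\lceil\a(\la)\rceil\bigr).
\]
The root $\theta$ contributes at least $2$ to the sum. So does each of the $h-2$ pairs $\{\a,\theta-\a\}$, because either both values at $\la$ are positive or one of them is at least $1$. The sum is therefore at least $2h-2$.
\end{proof}

\subsection{Proof of the Gap Theorem}\label{ss:proof}
\begin{proof}[Proof of theorem \ref{thm:gap}]
By remark \ref{rmk:adjoint} we may take $G$ adjoint. Choose a minimal lift, with $k$ stacky points. Note that $(g-1)m\ge2$.

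If $k=0$ then $\cE_{\oK}$ is nontrivial by lemma \ref{l:trivial}. Proposition \ref{p:few}(a) gives $(g-1)c-s\ge(g-1)m-1$, so part (c) of that proposition gives $d\ge(g-1)m-2e$. This proves (b).

If $k\ge2$ then \eqref{eq:k} gives the same bound. If $k=1$ it gives $d\ge\frac12(g-1)m+1-2e$, which is the weaker of the two bounds. This proves (c).

For (a) only the case $k=1$ remains, and that is proposition \ref{p:one}.
\end{proof}

\section{Minimal Rational Curves}\label{s:minimal}
We now classify the curves of least degree. We first check that every line of lemma \ref{l:lines} defines a curve in the smooth locus; compare \cite{NR,CCL,WW}.

\begin{lemma}\label{l:stable}
Let $g\ge3$, and $g\ge4$ in type $A_1$. Let $E$ be very general. Then every modification $E'$ of $E$ of type $\theta^\vee$, at any point of $C$, lies in $M^{reg}$.
\end{lemma}
\begin{proof}
We may take $G$ adjoint. Suppose $E'$ is not stable. Then it has a reduction to a maximal parabolic subgroup whose bundle of nilradicals $\mfu'$ has degree at least $0$. Let $\mfu$ belong to the reduction of $E$ that agrees with it generically. The sheaf $\mfu'/(\mfu\cap\mfu')$ is generated by $\rk\mfu$ elements and embeds in
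\[
\ad E'/(\ad E\cap\ad E')\cong\C^{2h-4}\oplus\C[z]/z^2 .
\]
So its length is at most $\rk\mfu+1$, and $\deg\mfu\ge-\rk\mfu-1$. By \eqref{eq:segre} we get $(g-2)\rk\mfu\le1$. This forces $g=3$ and type $A_1$, which we excluded. Thus $E'$ is stable.

An automorphism $\ga\ne1$ of a stable bundle has finite order. Its fixed subspace in $H^1(\ad)$ has codimension $(g-1)d_\ga$. So the stable bundles outside $M^{reg}$ have codimension at least $(g-1)m>2h$. The stack of triples $(E,x,E')$ has two smooth projections to the stack of bundles, both of relative dimension $2h-1$. Hence the triples with $E'$ stable and outside $M^{reg}$ do not dominate under the first projection. Their image is defined over $k_0$, so it misses $E$.
\end{proof}

\begin{thm}\label{thm:minimal}
Let $g\ge3$ and let $[E]\in M$ be very general.
\begin{itemize}
\item[(a)] Every rational curve through $[E]$ has degree at least $2h$.
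\end{itemize}
Assume also that $g\ge4$ if $G$ has type $A_1$.
\begin{itemize}
\item[(b)] The rational curves of degree $2h$ through $[E]$ are exactly the Hecke curves.
\item[(c)] They lie in the smooth locus of $M$. As pointed curves they are in bijection with the pairs $(x,[X])$, where $x\in C$ and $[X]\in\P(\ad E_x)$ is in the projectivized minimal nilpotent orbit.
\end{itemize}
\end{thm}
\begin{proof}
For $g\ge3$ we have $(g-1)m\ge2h$, with equality only for $g=3$ in type $A_1$. So (a) and (b) follow from theorem \ref{thm:gap}(a) and lemma \ref{l:heckedeg}.

By lemmas \ref{l:lines} and \ref{l:stable}, every pair $(x,[X])$ gives a Hecke curve $(\P^1,b)\to(M^{reg},[E])$, and every Hecke curve through $[E]$ arises in this way. The map is birational onto its image by (a). A map to $M^{reg}$ determines the $G_{ad}$-bundle $\cE$ on $C\x\P^1$. The isomorphism $\cE\cong q^*E$ over the generic point of $C$ is determined by its value at $b$. So the pointed curve determines $x$ and the line in $\Gr_{E,x}$. This proves (c).
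\end{proof}

\begin{rmk}\label{rmk:general}
Rational curves of degree at most $2h$ form a family of finite type, and the Hecke curves form a constructible subfamily. The points at which the theorem fails therefore form a constructible set. It contains no very general point, so the theorem holds on a dense open subset of $M$. The same reasoning applies to theorem \ref{thm:elliptic}.
\end{rmk}

\begin{rmk}\label{rmk:sharp}
For $g=2$ and $\Lambda$ of odd degree, $SU_C(2,\Lambda)$ is an intersection of two quadrics in $\P^5$. It is covered by lines, which have degree $2<2h$. For $g=3$ and $\Lambda$ of even degree it is covered by rational curves of degree $4$ that are not Hecke curves \cite{Liu1}. In genus two we obtain the bound $\deg f\ge m$ for rational curves through a general point, but no classification.
\end{rmk}

\begin{rmk}
The pairs $(x,[X])$ form a bundle of adjoint varieties over $C$, of total dimension $2h-2$. The tangent map of a minimal family on a projective manifold is finite \cite{Ke} and birational \cite{HM}. Apply this to a resolution of $M$ that is an isomorphism over $M^{reg}$. It shows that this bundle is the normalization of the variety of minimal rational tangents at $[E]$.
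\end{rmk}

\section{Elliptic Curves}\label{s:elliptic}
For large $g$ the gap theorem also bounds the degree of elliptic curves. Reaching Sun's range $g\ge5$ requires a closer look at the case of equality in proposition \ref{p:few}(a).

We use the following form of Bogomolov's inequality \cite{Mo,Sun2}. For a torsion free sheaf $F$ of rank $\rho$ on $C\x B$, put $\Delta(F)=2\rho c_2-(\rho-1)c_1^2$. If $F$ is semistable on the generic fiber of $q$ then $\Delta(F)\ge0$. If moreover $\Delta(F)=0$, then $F$ is locally free and semistable on every fiber of $q$. Otherwise the double dual, or an elementary modification along an unstable fiber, would have smaller $\Delta$.

\begin{thm}\label{thm:elliptic}
Let $g\ge5$ and $r\ge3$. Every curve of geometric genus one through a very general point of $SU_C(r,\Lambda)$ has degree at least $6r$.
\end{thm}
\begin{proof}
Let $f\colon B\to SU_C(r,\Lambda)$ be the normalization and $d$ its degree. By the theorems of Tsen and Langton \cite{Lan}, $f$ is induced by a vector bundle $V$ on $C\x B$ with all $V_y$, $y\in B$, semistable. Then $d=\Delta(V)$ by Grothendieck--Riemann--Roch. We apply section \ref{ss:higgs} to the associated $PGL_r$-bundle $\cE$. Here $h=r$, $m=2r-2$ and $e=1$.

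If $\cE_{\oK}$ is trivial then $f$ is of Hecke type, by lemma \ref{l:trivial} and remark \ref{rmk:adjoint}. Lemma \ref{l:heckedeg} then gives $d\ge6r$. So assume it is nontrivial.

If $c\ge2r-1$ then proposition \ref{p:few}(a) gives $(g-1)c-s\ge(g-1)(2r-1)-1$. By part (c) of the proposition,
\[
d\ge4(2r-1)-2\ge6r .
\]
So assume $c=2r-2$. Connected centralizers of semisimple elements of $PGL_r$ are Levi subgroups. Hence $R$ is the Levi subgroup with blocks of sizes $1$ and $r-1$. The bundle reduces to its centralizer, which means that
\[
V_{\oK}\cong D_1\oplus D_2^{\oplus(r-1)}
\]
for non-isomorphic line bundles $D_1,D_2$. Put $a=|\deg D_1-\deg D_2|$.

\medskip
\noindent{\it The case $a=0$.} There are no nonzero maps between $D_1$ and $D_2$, and the two summands have different ranks. So the decomposition is defined over $K$ and is preserved by every $\phi\in W$. It gives subbundles $E_1,E_2$ of $E=V_b$, of ranks $1$ and $r-1$, that are generically complementary. The sheaf $E/(E_1\oplus E_2)$ is a quotient of the line bundle $E/E_2$, so it is $\cO_Z$ for a divisor $Z$. Applying \eqref{eq:segre} to both subbundles gives
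\[
r\deg Z=(\deg E-r\deg E_1)+\bigl((r-1)\deg E-r\deg E_2\bigr)\ge2(g-1)(r-1).
\]
Hence $\deg Z\ge6$.

An element $\phi\in W$ acts on $E_1$ and on $E/E_2$ by the same form $\phi_1\in H^0(\om)$. Let $\psi$ be the action of $\phi-\phi_1$ on $E/E_1$. It induces zero on the quotient $\cO_Z$, so $\det\psi$ vanishes on $Z$. The coefficients of the characteristic polynomial of $\psi$ define a map
\[
W\longrightarrow H^0(\om)\oplus\dotsb\oplus H^0(\om^{r-2})\oplus H^0(\om^{r-1}(-Z)).
\]
If they all vanish then the traceless field $\phi$ has a single eigenvalue, so it is nilpotent and hence zero. Thus $\dim W$ is at most the dimension of the target. A divisor of degree six imposes independent conditions on $\om^{r-1}$, since $g\ge5$ and $r\ge3$. Therefore $\dim W\le(g-1)(r-1)^2-5$, and \eqref{eq:many} gives
\[
d\ge(g-1)(2r-2)+4\ge6r .
\]

\medskip
\noindent{\it The case $a\ge1$.} The summand of larger slope is defined over $K$. Its saturation gives a sequence of torsion free sheaves
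\[
0\to V'\to V\to V''\to0
\]
with ranks $\{r',r''\}=\{1,r-1\}$. Put $\xi=c_1(V')/r'-c_1(V'')/r''$. Then
\[
d=r\Bigl(\frac{\Delta(V')}{r'}+\frac{\Delta(V'')}{r''}\Bigr)-(r-1)\xi^2 .
\]
The class $\xi$ has degree $a$ on the fibers of $q$. For general $y\in B$ the bundle $V_y$ is very stable, so by \eqref{eq:segre} the degree of $\xi$ on $C\x y$ is at most $-(g-1)$. The Hodge index theorem gives $\xi^2\le-2a(g-1)$, and equality requires $\xi$ to be numerically a combination of fibers. By Bogomolov's inequality,
\[
d\ge2a(g-1)(r-1)\ge8(r-1).
\]
This is at least $6r$ when $r\ge4$.

For $r=3$ the number $d=6c_2-2c_1^2$ is even, so it remains to exclude $d=16$. In that case $a=1$, $\Delta(V')=\Delta(V'')=0$, and $\xi$ is a combination of fibers. The class of $D_2$ is Galois invariant and $B_K$ has a rational point, so $D_2$ is defined over $K$. After twisting $V$ we may assume that $D_2$ is trivial.

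The piece of rank two is then, on every fiber of $q$, semistable of degree zero with two independent sections. So it is trivial on every fiber and is pulled back from $C$. The piece of rank one is a line bundle numerically equivalent to a combination of fibers, so it is an external product. Hence $\mathcal{H}om(V'',V')=F\boxtimes\cO_B(y)$ for a bundle $F$ on $C$ and a point $y\in B$. The extension class of $V$ lies in $H^1(C,F)\ox H^0(B,\cO(y))$, so it vanishes on $C\x y$. Then $V_y$ is a direct sum of two bundles of different slopes. This contradicts its semistability.
\end{proof}

\begin{rmk}
For any simple $G$ and $g\ge14$, theorem \ref{thm:gap}(c) and lemma \ref{l:heckedeg} show that a curve of geometric genus one through a very general point of $M$ has degree at least $6h$.
\end{rmk}

\section*{Index of Notation}
\noindent
\begin{tabular}{@{}ll@{}}
$C$, $g$, $\om$, $K$ & The curve, its genus, canonical bundle and function field\\
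$h$, $\theta$ & Dual Coxeter number and highest root\\
$d_\ga$, $m$ & Codimension of the centralizer of $\ga$, and its lower bound\\
$M$, $n$, $M^{reg}$ & The moduli space, its dimension, and the locus without automorphisms\\
$\Gr_{E,x}$ & Neutral component of the modifications of $E$ at $x$\\
$f\colon B\to M$, $e$, $d$ & A curve in $M$, its genus and its degree\\
$\cB$, $\cE$, $A$ & Root stack over $B$, a lift of $f$, and its adjoint bundle\\
$p$, $q$ & Projections of $S=C\x\cB$ to $\cB$ and to $C$\\
$\cT$, $\cN$, $W$ & Tangent sheaf along $f$, normal sheaf, and sections of the conormal sheaf\\
$R$, $c$, $s$ & Levi subgroup of $\Aut(\cE_{\oK})^0$, its codimension in $G$, dimension of its center
\end{tabular}

\end{document}
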